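# An $E_\infty$ form of $\mathrm{BP}\langle 2\rangle$ at the prime 3 from a single 2-isogeny

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill and Lawson used the Shimura curve of discriminant 14 to prove that a generalized truncated Brown–Peterson spectrum $\mathrm{BP}\langle2\rangle$ has an $E_\infty$ ring structure at the prime 3. We give a short proof that uses instead the curve $y^2=x^3+2ax^2+bx$ and its classical 2-isogeny. The 3-complete spectrum is the connective cover of one pullback of $E_\infty$ rings, and its homotopy groups are computed by partial fractions.

## 1. Introduction

We work at the prime 3, so $\mathrm{BP}_*=\mathbb Z_{(3)}[v_1,v_2,\dots]$ with $|v_1|=4$ and $|v_2|=16$. We reprove the following theorem of Hill and Lawson [HL1, Theorem 4.2].

**Theorem.** *There is a 3-local, complex orientable $E_\infty$ ring spectrum $R$ such that, for every complex orientation, the composite*
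$$\mathbb Z_{(3)}[v_1,v_2]\subset \mathrm{BP}_*\longrightarrow \pi_*\mathrm{MU}_{(3)}\longrightarrow \pi_*R$$
*is an isomorphism.*

For $n\ge3$, let $f_n(v_1,v_2)$ be the polynomial with the same image as $v_n$, and put $v_n'=v_n-f_n$. Then $\pi_*R=\mathrm{BP}_*/(v_3',v_4',\dots)$ is a quotient by a regular sequence of polynomial generators. So $R$ is a generalized truncated Brown–Peterson spectrum in the sense of [HL1].

### Previous work

To my knowledge, the proof in [HL1] is the only one in the literature. It applies Lurie's theorem on $p$-divisible groups to an Atkin–Lehner quotient of the Shimura curve of discriminant 14. To identify the result, it uses:

- integral models of Shimura curves and of their quotients;
- the theory of complex multiplication;
- a Hilbert symbol criterion for intersections of CM divisors;
- an explicit coordinate found by Elkies;
- the Eichler–Selberg trace formula.

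Lawson and Naumann [LN] later used $K(1)$-local obstruction theory to reduce the problem, at any prime, to a condition on a power operation. They verify the condition at 2, and refer to [HL1] for the prime 3.

### What is new

The new contribution is the proof. Let $T=\mathrm{TMF}_1(2)^\wedge_3$. The Fricke involution, normalized by $\sqrt{-2}\in\mathbb Z_3$, acts on $T$. The homotopy of $T^{hC_2}$ is the completion of $\mathbb Z_3[a,d^{\pm1}]$, with $|a|=4$ and $|d|=16$. The problem is to remove the negative powers of $d$, which are poles at the cusps. Lurie's theorem does not apply at the cusps.

Two observations solve this.

1. The involution exchanges the two cusps. An invariant form that is regular at one cusp is therefore regular at both. So it suffices to add one cusp, and the involution need not be extended.
2. At one of the two cusps, the modular curve is étale over the compactified moduli stack of elliptic curves. So the usual sheaf of topological modular forms already supplies an $E_\infty$ ring $B$ with that cusp added, and a map $B\to T$.

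The 3-completion of $R$ is then
$$\widehat R=\tau_{\ge0}\bigl(B\times_T T^{hC_2}\bigr).$$

The proof uses none of the five ingredients listed above, and no result of [HL1] or [LN]. Like [HL1], it quotes Lurie's theorem. In place of the theory of Shimura curves it quotes the standard construction of topological modular forms, and the agreement of that construction with Lurie's. Section 2 states these inputs.

I do not claim that $R$ is equivalent as an $E_\infty$ ring to the example in [HL1]. The calculations in [HL1] about the Shimura curves themselves are not treated here.

### Borrowed ideas

Rescaling an Atkin–Lehner isogeny by a $p$-adic square root comes from [HL1, §2.3]. The passage from $\widehat R$ to $R$ is also the one used in [HL1]. The periodic Fricke quotient of level 2, with its ring of invariants, appears in work of Behrens and Lawson [BL2, Theorem 7.3]. Cusps are attached by pullback squares, using Tate $K$-theory, in [HL2] and [D3].

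## 2. The two quoted theorems

Let $\overline{\mathcal M}$ be the moduli stack of elliptic curves, with irreducible nodal fibres allowed. Let $\mathcal M\subset\overline{\mathcal M}$ be the locus of smooth curves, and let $\omega$ be the line bundle of invariant differentials.

An $E_\infty$ ring $K$ *realizes* a formal group $\Gamma$ over a ring $k$ if it is even and weakly periodic, with given isomorphisms $\pi_0K\cong k$ and $\operatorname{Spf}K^0(\mathbb{CP}^\infty)\cong\Gamma$. In that case $\pi_{2n}K\cong\omega_\Gamma^{\otimes n}$.

**Input A** (Goerss–Hopkins–Miller; [B1, Theorem 1.1]). *There is a sheaf $\mathcal O^{\rm top}$ of $E_\infty$ rings on the étale site of $\overline{\mathcal M}$. Its value on an affine scheme realizes, naturally, the formal group of the corresponding curve.*

**Input B** (Lurie). *Let $X$ be a separated Deligne–Mumford stack of finite type over $\mathbb Z_3$, with 3-adic completion $\widehat X$. Let $G$ be a 3-divisible group on $X$ of dimension 1 and height 2 that is a universal deformation at each closed point of characteristic 3.*

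1. *There is a sheaf of $E_\infty$ rings on the étale site of $\widehat X$ whose values on formal affines realize the formal group of $G$. The sheaf and these identifications are functorial in the pair $(X,G)$.*
2. *Suppose $X=V\otimes\mathbb Z_3$ and $G=E[3^\infty]$, where $V\to\mathcal M$ is étale and classifies $E$. Then the deformation hypothesis holds by the Serre–Tate theorem. The sheaf is the 3-completion of $\mathcal O^{\rm top}|_V$, compatibly with the identifications of formal groups.*

Part 1 is [BL1, Theorem 8.1.4]; a proof based on [L] is given in [D1, Theorem 1.6]. For part 2 see [B2, §1.7] and [D1, §5.3]. The fact that the different constructions of $\mathcal O^{\rm top}$ agree over $\mathcal M$ is [D2, Theorem A].

We use Input B only through the following consequence. In the situation of part 2, an action of a finite group on the pair $(X,G)$ gives an action on the $E_\infty$ ring $\mathcal O^{\rm top}(V)^\wedge_3$, and the maps
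$$\pi_{2n}\bigl(\mathcal O^{\rm top}(V)^\wedge_3\bigr)\longrightarrow H^0(\widehat X,\omega^{\otimes n})$$
are equivariant.

All limits of spectra below are homotopy limits. Limits, completions and connective covers of $E_\infty$ rings are again $E_\infty$ rings. For a graded abelian group $N$, write $N^\wedge$ for its degreewise 3-adic completion. If a spectrum $Y$ has torsion-free homotopy, then $\pi_*(Y^\wedge_3)=(\pi_*Y)^\wedge$.

## 3. The proof

### Step 1. Partial fractions

Put
$$A=\mathbb Z[\tfrac12][a,b],\qquad |a|=4,\quad |b|=8,\qquad c=a^2-b,\qquad d=bc.$$
Let $w$ be the ring involution of $A$ that fixes $a$ and exchanges $b$ and $c$. We have $A=\mathbb Z[\frac12][a,b-c]$ and $(b-c)^2=a^4-4d$. Hence the ring of invariants is the polynomial ring
$$P=A^w=\mathbb Z[\tfrac12][a,d],$$
and $A[d^{-1}]^w=P[d^{-1}]$.

**Lemma 1.** *The sequence*
$$0\longrightarrow P\longrightarrow A[b^{-1}]\oplus P[d^{-1}]\longrightarrow A[d^{-1}]\longrightarrow0,$$
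*whose maps are the diagonal and the difference, is exact in every degree $\ge0$. It remains exact in those degrees after 3-adic completion.*

*Proof.* A $w$-invariant element of $A[b^{-1}]$ also lies in $A[c^{-1}]$. Since $b$ and $c$ are coprime in the unique factorization domain $A$, it lies in $A$, and hence in $P$. This identifies the kernel.

The ring $A[d^{-1}]$ is spanned by the monomials $a^ib^jc^k$ with $i\ge0$ and $j,k\in\mathbb Z$. If $j\ge0$ or $k\ge0$, the monomial lies in $A[c^{-1}]$ or $A[b^{-1}]$. If $j,k<0$ and the degree $4i+8j+8k$ is nonnegative, then $i\ge4$. The relation $a^2=b+c$ then writes the monomial as a sum of two monomials with smaller $i$.

By induction on $i$, every element of nonnegative degree has the form $f+g$ with $f\in A[b^{-1}]$ and $g\in A[c^{-1}]$. Surjectivity follows, because
$$f+g=(f-wg)+(g+wg)\in A[b^{-1}]+P[d^{-1}].$$

All terms are torsion-free, so the sequence remains exact modulo $3^m$. The transition maps in $m$ are surjective, so it remains exact in the limit. ∎

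### Step 2. A modular curve with one cusp

Consider the curve
$$E:\quad y^2=x(x^2+2ax+b),\qquad \eta=\frac{dx}{2y}.$$
Its equation is homogeneous if $|x|=4$ and $|y|=6$. Let $\mathbb G_m$ act with weight equal to half the degree. Then $E$ descends to the stacks
$$U=[\operatorname{Spec}A[b^{-1}]/\mathbb G_m]\ \supset\ V=[\operatorname{Spec}A[d^{-1}]/\mathbb G_m].$$
An element $g$ of degree $2n$ corresponds to the section $g\eta^n$ of $\omega^{\otimes n}$. The stack $V$ classifies elliptic curves with a point of order 2.

Setting $a=t$ and $b=1$ presents $U$ as $[\operatorname{Spec}\mathbb Z[\frac12][t]/\mu_4]$. In particular, $U$ and $V$ are separated Deligne–Mumford stacks of finite type.

**Lemma 2.** *The curve $E$ defines an étale map $U\to\overline{\mathcal M}$, and $V$ is the preimage of $\mathcal M$.*

*Proof.* When $b$ is invertible, $0$ is a simple root of $x(x^2+2ax+b)$. So there is no triple root, every fibre is smooth or nodal, and the map is defined. The discriminant of $E$ is $64b^2c$, so the preimage of $\mathcal M$ is $V$.

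Now take a point of $\overline{\mathcal M}$ over a $\mathbb Z[\frac12]$-algebra $k$. Working locally, choose a generator of $\omega$. The curve has an equation $y^2=f(x)$, with $f$ a monic cubic and $dx/2y$ the chosen generator. Such coordinates are unique up to a translation $x\mapsto x+r$.

The translated cubic has the form $x(x^2+2ax+b)$ with $b$ invertible exactly when $f(r)=0$ and $f'(r)$ is invertible. Therefore
$$U\times_{\overline{\mathcal M}}\operatorname{Spec}k=\operatorname{Spec}\,k[r,f'(r)^{-1}]/(f(r)),$$
which is étale over $k$. ∎

Input A now gives a restriction map of $E_\infty$ rings
$$B:=\mathcal O^{\rm top}(U)^\wedge_3\longrightarrow T:=\mathcal O^{\rm top}(V)^\wedge_3 .$$
Quasi-coherent sheaves on $U$ and $V$ are graded modules, and taking global sections means taking the part of degree zero. This functor is exact. The descent spectral sequences for $\mathcal O^{\rm top}(U)$ and $\mathcal O^{\rm top}(V)$ are therefore concentrated on the zero line. We obtain
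$$\pi_*B=A[b^{-1}]^\wedge,\qquad \pi_*T=A[d^{-1}]^\wedge, \tag{1}$$
and $B\to T$ induces the completion of the inclusion.

### Step 3. The involution

**Lemma 3.** *The group $C_2$ acts on the $E_\infty$ ring $T$, inducing $w$ on $\pi_*T$.*

*Proof.* Since $-2\equiv1\pmod 3$, there is $s\in\mathbb Z_3^\times$ with $s^2=-2$. We work over $A[d^{-1}]\otimes\mathbb Z_3$ and extend $w$ to be $\mathbb Z_3$-linear.

The classical 2-isogeny out of $E$, with kernel generated by $(0,0)$, is given by
$$x_1=x+2a+\frac bx=\frac{y^2}{x^2},\qquad y_1=y\Bigl(1-\frac b{x^2}\Bigr);$$
compare [S, Example III.4.5]. These formulas define a morphism over the whole base: they do so away from the section $(0,0)$, and they are invariant under translation by that section, $(x,y)\mapsto(b/x,-by/x^2)$.

Since $(x-b/x)^2=(x_1-2a)^2-4b$, we have
$$y_1^2=x_1(x_1^2-4ax_1+4c),\qquad \frac{dx_1}{2y_1}=\eta .$$
Put $x_2=s^{-2}x_1$ and $y_2=s^{-3}y_1$. Then
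$$y_2^2=x_2(x_2^2+2ax_2+c),\qquad \frac{dx_2}{2y_2}=s\,\eta .$$
The first equation defines $w^*E$. So we have an isogeny
$$\varphi\colon E\to w^*E\qquad\text{with}\qquad \varphi^*(w^*\eta)=s\,\eta.$$

The endomorphism $(w^*\varphi)\circ\varphi$ of $E$ multiplies $\eta$ by $s^2=-2$. Over a domain of characteristic zero, an endomorphism of an elliptic curve is determined by its effect on $\eta$. Hence $(w^*\varphi)\circ\varphi=[-2]$.

The ring $\mathbb Z_3$ acts naturally on every 3-divisible group, so we may define
$$\sigma=s^{-1}\varphi\colon E[3^\infty]\longrightarrow w^*E[3^\infty].$$
Then $(w^*\sigma)\circ\sigma=s^{-2}[-2]=\mathrm{id}$. All the formulas are homogeneous, so $w$ and $\sigma$ commute with $\mathbb G_m$. Thus $(w,\sigma)$ is an action of $C_2$ on the pair $(V\otimes\mathbb Z_3,E[3^\infty])$. Input B gives an action of $C_2$ on $T$.

Over the 3-adic completion of the base, multiplication by $s^{-1}$ on $E[3^\infty]$ multiplies invariant differentials by $s^{-1}$. Hence $\sigma^*(w^*\eta)=\eta$, and the action sends $g\eta^n$ to $w(g)\eta^n$. ∎

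Because 2 is invertible, $\pi_*(T^{hC_2})$ is the summand of $\pi_*T$ cut out by the idempotent $(1+w)/2$. Passing to this summand commutes with completion, so
$$\pi_*(T^{hC_2})=P[d^{-1}]^\wedge\subset\pi_*T. \tag{2}$$

### Step 4. The spectrum

Define the $E_\infty$ ring
$$\widehat R=\tau_{\ge0}\bigl(B\times_TT^{hC_2}\bigr).$$
By (1), (2) and Lemma 1, the difference map
$$\pi_nB\oplus\pi_n(T^{hC_2})\longrightarrow\pi_nT$$
is surjective with kernel $(P^\wedge)_n$ for every $n\ge0$. The Mayer–Vietoris sequence therefore shows that $\widehat R\to T$ identifies $\pi_*\widehat R$ with the subring
$$P^\wedge=\mathbb Z_3[a,d]\subset\pi_*T .$$

Let $F$ be the free $E_\infty$ algebra over $H\mathbb Q$ on generators of degrees 4 and 16. Its homotopy is the polynomial ring over $\mathbb Q$ on these generators. Sending them to $a$ and $d$ gives an $E_\infty$ map $F\to\widehat R_{\mathbb Q}$, which induces the inclusion $\mathbb Q[a,d]\subset\mathbb Q_3[a,d]$. Define
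$$R=\widehat R\times_{\widehat R_{\mathbb Q}}F .$$
The sequence $0\to\mathbb Z_{(3)}\to\mathbb Z_3\oplus\mathbb Q\to\mathbb Q_3\to0$ is exact, so Mayer–Vietoris gives
$$\pi_*R=\mathbb Z_{(3)}[a,d],\qquad |a|=4,\quad |d|=16 .$$
Thus $R$ is a 3-local $E_\infty$ ring. It is complex orientable because its homotopy is concentrated in even degrees.

### Step 5. The classes $v_1$ and $v_2$

Choose any complex orientation of $R$. For degree reasons,
$$v_1\mapsto\alpha a,\qquad v_2\mapsto\beta d+\gamma a^4,\qquad\text{with }\alpha,\beta,\gamma\in\mathbb Z_{(3)}.$$
It remains to show that $\alpha$ and $\beta$ are units.

Let $W=\operatorname{Spec}\mathbb Z[\frac12][t,(t^2-1)^{-1}]\to V$ be the étale chart given by $a=t$ and $b=1$. The ring map $R\to T\to\mathcal O^{\rm top}(W)^\wedge_3$ sends $a$ to $t\eta^2$ and $d$ to $(t^2-1)\eta^8$. By Input A, it carries our orientation to a coordinate on the formal group of
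$$y^2=x^3+2tx^2+x .$$

Set $\eta=1$ and specialize $t$ to an element of $\overline{\mathbb F}_3\setminus\{\pm1\}$. The formal group of the resulting elliptic curve has
$$v_1=\alpha t,\qquad v_2=\beta(t^2-1)+\gamma t^4 .$$
In characteristic 3, the formal group of an elliptic curve $y^2=f(x)$ has height 1 if the coefficient of $x^2$ in $f$ is nonzero, and height 2 otherwise [S, Theorems V.3.1 and V.4.1(a)].

- For $t\notin\mathbb F_3$ the height is 1, so $v_1=\alpha t\ne0$. Hence $\alpha$ is a unit.
- For $t=0$ the height is 2, so $v_2=-\beta\neq0$. Hence $\beta$ is a unit.

It follows that $\mathbb Z_{(3)}[v_1,v_2]\to\mathbb Z_{(3)}[a,d]=\pi_*R$ is an isomorphism. This proves the theorem. ∎
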